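\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathpazo,geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{natbib}

\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]

\newcommand{\LL}{\mathcal{L}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{Characterizing Stability in Dynamic Settings:\\ The Locator Function in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We characterize the stable steady states of discounted dynamic optimization problems with any finite number of state variables and no concavity. We build on the \emph{locator function} of Huang, Pouzo and Rodríguez-Clare, who treat one state variable under monotonicity, regularity and genericity conditions. For supermodular payoffs, a steady state at an isolated root of this function is stable if and only if the function crosses zero from above, in an order-theoretic sense, and the steady state survives small changes in a parameter. The second condition holds at all but countably many parameter values, and an example shows that it cannot be dropped. For smooth payoffs with no sign restrictions, we obtain a parallel characterization in terms of a matrix that extends the slope of the locator function. We also disprove a conjecture on the case in which consecutive states are substitutes, and give the correct criterion. A multi-sector economy with learning spillovers illustrates the results.
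\end{abstract}

\section{Introduction}

Which long-run outcomes attract the optimal paths of a dynamic model? With a concave payoff, the Euler equation settles the local version of this question. Without concavity it may not, because a planner who starts next to a steady state can prefer a path that ends far away. Increasing returns, habits and learning all lead to such problems, often with several state variables.

\citet{HPR}, henceforth HPR, address the question through the \emph{locator function}
$$\LL(s)=\pi_2(s,s)+\delta\pi_1(s,s),$$
where $\pi$ is the per-period payoff and $\delta$ the discount factor.\footnote{Subscripts on $\pi$ denote derivatives with respect to its two arguments. References to HPR are to the arXiv version of September 2025.} Their main theorem says that an interior steady state is a root of $\LL$, stable if $\LL'<0$ and unstable if $\LL'>0$. It assumes that the state is a scalar, that $\pi$ increases with the current state, that consecutive states are strict complements, and that the roots of $\LL$ are regular. It also restricts attention to \emph{generic} steady states, those that continue to exist when $\delta$ is perturbed. HPR leave the multidimensional case open.

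Our first theorem gives a necessary and sufficient condition for stability in any dimension. The payoff must be supermodular, but it need not be monotone, strictly supermodular or twice differentiable. We say that $\LL$ \emph{crosses from above} at a root $e$ if no nearby state $s>e$ has $\LL(s)\ge0$ and no nearby state $s<e$ has $\LL(s)\le0$. A steady state at an isolated root is stable exactly when $\LL$ crosses from above and the steady state persists under small parameter changes. Moreover, persistence need not be assumed: it holds for all but countably many values of the parameter. Under the monotonicity conditions of HPR the parameter can be the discount factor.

One would like a theorem with no exceptional values at all. That statement is false. We exhibit a smooth payoff that meets the three numbered assumptions of HPR and has a repelling steady state with $\LL'<0$. We also locate the exceptions. Along a branch of roots at which $\LL$ crosses from above, the parameter values at which the root is a steady state form an interval, and the steady state is stable precisely in the interior of that interval.

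Our second theorem removes supermodularity. For any smooth payoff, a hyperbolic steady state is stable if and only if the Euler equation has the saddle-point property and the steady state remains optimal when movement is slightly rewarded. When the roots of $\LL$ are regular, the latter condition and hyperbolicity hold for all but countably many values of an adjustment cost. With one state variable the deciding quantity is $\pi_{22}+\delta\pi_{11}+(1+\delta)|\pi_{12}|$. It differs from $\LL'$ when $\pi_{12}<0$, and the conjecture of HPR for that case fails.

Section \ref{sec:env} describes the environment, and Section \ref{sec:results} contains the two theorems. Section \ref{sec:ref} derives refinements on basins of attraction, global stability and concave payoffs. Section \ref{sec:app} gives an application. Section \ref{sec:remarks} discusses earlier work and the role of the assumptions, and Section \ref{sec:concl} concludes.

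\section{Environment}\label{sec:env}

The state lies in a set $\St\subset\R^n$. A path $x=(x_t)_{t\ge0}$ is \emph{feasible} if $x_{t+1}\in\Upsilon(x_t)$ for all $t$. It is \emph{optimal} if it maximizes
$$J(x)=\sum_{t\ge0}\delta^t\pi(x_t,x_{t+1}),\qquad \delta\in(0,1),$$
among feasible paths with the same initial state. We write $V$ for the value function, $\Gamma$ for the optimal policy correspondence and $D$ for the graph of $\Upsilon$. The following assumption is maintained throughout.

\begin{assumption}\label{a:basic}
The set $\St$ is compact, $\Upsilon:\St\rightrightarrows\St$ is continuous with non-empty compact values, and $\pi:D\to\R$ is continuous.
\end{assumption}

A state $s$ is \emph{interior} if $(s,s)$ lies in the interior of $D$ and $\pi$ is continuously differentiable near $(s,s)$. Interior states form an open set $\II$, on which $\LL:\II\to\R^n$ is defined and continuous. Kinks are allowed elsewhere.

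Superscripts denote coordinates, $u_i$ is the $i$-th unit vector, and $\one=\sum_iu_i$. We write $s\le s'$ for the coordinatewise order, $s<s'$ if also $s\ne s'$, and $s\ll s'$ if every coordinate is strictly smaller. The box $\{s:a\le s\le b\}$ is $[a,b]$. The operations $\vee$, $\wedge$ and $\limsup$ act on each coordinate, and a state is identified with the corresponding constant path. The spectral radius is $\rho$.

Each theorem uses one further assumption.

\begin{assumption}\label{a:super}
The set $D$ is a sublattice of $\R^{2n}$, and $\pi$ is supermodular on $D$.
\end{assumption}

\begin{assumption}\label{a:smooth}
The payoff is twice continuously differentiable near $(s,s)$ for every $s\in\II$.
\end{assumption}

For $n=1$, Assumption \ref{a:super} is implied by Assumptions 1(iii) and 2(iii) of HPR. It is preserved by the change of variables $s\mapsto-s$, so each statement we derive from it has a mirror image with the order reversed.

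\begin{example}\label{ex:h}
We borrow from \citet{BM} the device of building a payoff around a given policy. Let $\St=\Upsilon(s)=[-1,1]$, $\delta=1/2$, $h(s)=\frac12\tanh(8s)$, and
$$\pi(s,s')=9\left(s-\tfrac12s'\right)-\tfrac12\big(s'-h(s)\big)^2 .$$
Then $\pi_1\ge3$ and $\pi_{12}=h'>0$. After adding a constant to make $\pi$ positive, Assumptions 1 and 2 of HPR hold. The linear terms telescope, so $J(x)=9x_0-\frac12\sum_t\delta^t(x_{t+1}-h(x_t))^2$ and the optimal policy is $h$. Its fixed points are $0$ and $\pm s^*$ for some $s^*>0$. Since $h'(0)=4$, the origin is repelling.
\end{example}

\section{Analytical Results}\label{sec:results}

Subsection \ref{sec:paths} collects properties of optimal paths. Subsection \ref{sec:super} treats supermodular payoffs, and Subsection \ref{sec:general} treats general ones. The lemmas are proved in Appendix \ref{app:lemmas}.

\subsection{Properties of Optimal Paths}\label{sec:paths}

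A state $e$ is a \emph{steady state} if $e\in\Gamma(e)$. It is \emph{attracting} if all optimal paths from some neighborhood of $e$ converge to $e$. It is \emph{Lyapunov stable} if optimal paths that start close enough to $e$ remain in any prescribed neighborhood. We call it \emph{stable} if it has both properties. HPR require only the first, and Lemma \ref{l:order} shows that the definitions agree under Assumption \ref{a:super}.

Two problems with the same $\Upsilon$ are \emph{close} if their discount factors are close and their payoffs are uniformly close.

\begin{lemma}\label{l:closed}
(i) If problems converge to a given problem, any sequence of their optimal paths has a subsequence that converges at every date, and the limit is optimal for the given problem. In particular, the limit of a convergent optimal path is a steady state.

(ii) Let $e\in\II$ be stable and let $U$ be a neighborhood of $e$. There is a neighborhood $U'$ of $e$ such that, in every sufficiently close problem, all optimal paths from $U'$ remain in $U$.
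\end{lemma}

\begin{lemma}\label{l:order}
Under Assumption \ref{a:super}, $\Gamma(s)$ has a greatest element $\bar g(s)$ and a least element $\underline g(s)$, and both are non-decreasing in $s$. Every attracting interior steady state is stable.
\end{lemma}

\paragraph{Ordered families.} Consider problems indexed continuously by $\theta$ in an open interval. Suppose they share $\Upsilon$ and $\II$ and satisfy Assumption \ref{a:super}. We call the family \emph{ordered} if, whenever $\theta<\theta'$,
\begin{enumerate}
\item[(O1)] $\LL(s,\theta)\ll\LL(s,\theta')$ for all $s\in\II$;
\item[(O2)] $x\le y$ whenever $x$ is optimal at $\theta$, $y$ is optimal at $\theta'$, and $x_0\le y_0$.
\end{enumerate}

\begin{lemma}\label{l:family}
Under Assumption \ref{a:super}, the \emph{subsidy family} $\pi(s,s')+\theta\,\one\cdot s'$ is ordered. The \emph{discount family} $\theta=\delta$ is ordered if $V$ is strictly increasing in the state for each $\delta$ and $\pi_1(s,s)\gg0$ on $\II$.
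\end{lemma}

Thus every supermodular problem belongs to an ordered family. Under the assumptions of HPR the discount family is ordered, because $V$ is strictly increasing and $\pi_1(s,s)>\pi_1(s,s')\ge0$ for $s'<s$.

\subsection{Stability with Supermodular Payoffs}\label{sec:super}

\paragraph{The locator function.} Assumption \ref{a:super} makes $\LL$ \emph{cooperative}: for $s,\tilde s\in\II$,
\begin{equation}\label{eq:coop}
s\le\tilde s\ \text{ and }\ s^i=\tilde s^i\quad\Longrightarrow\quad \LL^i(s)\le\LL^i(\tilde s).
\end{equation}
Indeed, supermodularity gives $\pi(s,s+\epsilon u_i)-\pi(s,s)\le\pi(\tilde s,\tilde s+\epsilon u_i)-\pi(\tilde s,\tilde s)$ for small $\epsilon>0$, and likewise in the first argument.

We say that $\LL$ \emph{crosses from above} at a root $e$ if there is a box $N\subset\II$, with $e$ in its interior, such that for all $s\in N$,
\begin{equation}\label{eq:cross}
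\big(s\ge e\text{ and }\LL(s)\ge0\big)\ \text{ or }\ \big(s\le e\text{ and }\LL(s)\le0\big)\quad\Longrightarrow\quad s=e .
\end{equation}
For $n=1$ this says that $\LL$ is positive just to the left of $e$ and negative just to the right.

In an ordered family, a steady state $e$ at $\theta$ is \emph{persistent} if it is a limit of steady states at parameter values $\theta_k\to\theta$ with $\theta_k>\theta$, and also at values $\theta_k\to\theta$ with $\theta_k<\theta$.

\paragraph{Main result.} The next theorem uses no derivative of $\LL$.

\begin{theorem}\label{t:super}
Consider an ordered family in any dimension $n$, and let $e$ be an interior steady state at some parameter value.
\begin{enumerate}
\item $\LL(e)=0$.
\item If $e$ is stable, then it is persistent. If it is also an isolated root, then $\LL$ crosses from above at $e$.
\item If $e$ is persistent and $\LL$ crosses from above at $e$, then $e$ is stable.
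\item At all but countably many parameter values, every steady state is persistent.
\end{enumerate}
Hence, outside a countable set of parameter values, a steady state at an isolated root of $\LL$ is stable if and only if $\LL$ crosses from above there.
\end{theorem}

When $\LL$ is differentiable, a single eigenvalue usually decides the matter.

\begin{corollary}\label{c:jac}
In the setting of Theorem \ref{t:super}, suppose $\LL$ is differentiable at $e$, and let $\mu$ be the largest real part of an eigenvalue of the Jacobian $\LL'(e)$. If $\mu>0$, then $e$ is not stable. If $\mu<0$, then $\LL$ crosses from above at $e$, so $e$ is stable if and only if it is persistent.
\end{corollary}

\begin{proof}See Appendix \ref{app:cor}.\end{proof}

A steady state that is generic in the sense of HPR lies on a continuous branch of steady states indexed by $\delta$, so it is persistent in the discount family. Their Theorem 1, on a compact state space, is therefore the case $n=1$ of the corollary. Even in that case the corollary adds two facts. The instability statement needs no genericity, and the stability statement holds for all steady states outside a countable set of discount factors.

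\paragraph{Application to Example \ref{ex:h}.} The locator function is
$$\LL(s)=\big(h(s)-s\big)\big(1-\tfrac12h'(s)\big).$$
It has five roots: $0$, $\pm s^*$, and the two solutions of $h'=2$. All are regular, so Assumption 3 of HPR holds as well. Yet $\LL'(0)=-3$ and the origin is a repelling steady state. The exceptional set in Theorem \ref{t:super} can therefore be non-empty.

\paragraph{Proof of Theorem \ref{t:super}.} The proof rests on two comparisons between a path and constant paths. The first says that raising a floor under a path cannot lower its payoff, as long as the floor moves through states where $\LL\ge0$.

\begin{lemma}\label{l:floor}
Let Assumption \ref{a:super} hold, and let $\gamma:[0,1]\to\II$ be a continuous non-decreasing curve from $a$ to $b$. Suppose $\LL\ge m\one$ along $\gamma$, where $m\ge0$. Then every feasible path $x$ with $x_0\ge b$ satisfies
$$J(x\vee b)-J(x\vee a)\ \ge\ m\sum_{t\ge1}\delta^{t-1}\,\one\cdot(x_t\vee b-x_t\vee a).$$
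\end{lemma}

The second restricts the long-run range of an optimal path.

\begin{lemma}\label{l:touch}
Let Assumption \ref{a:super} hold, let $x$ be optimal and let $c\in\II$. If $\limsup_t x_t\le c$ with equality in coordinate $i$, then $\LL^i(c)\ge0$.
\end{lemma}

\emph{Part 1.} This is the first-order condition for $x_1$ along the constant path $e$.

\emph{Part 2, persistence.} Let $e$ be stable at $\theta$ and let $U$ be a closed neighborhood of $e$. Take $\theta'>\theta$ close to $\theta$, and let $\bar g$ be the greatest policy at $\theta'$. By (O2), $\bar g(e)\ge e$, so the optimal path $\bar g^t(e)$ is non-decreasing. By Lemma \ref{l:closed} it remains in $U$ and converges to a steady state at $\theta'$. The case $\theta'<\theta$ is symmetric.

\emph{Part 2, crossing.} Let $e$ be stable and an isolated root, and suppose $\LL$ does not cross from above. Up to reversing the order, there are states $a_k>e$ with $a_k\to e$ and $\LL(a_k)\ge0$. Choose $b=e+r\one$ with $r>0$ so small that $[e,b]\subset\II$ contains no other root and every optimal path from $b$ converges to $e$. The path $x_t=\bar g^t(b)$ is optimal, and $x\ge e$ because $\bar g(e)\ge e$.

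For large $k$, let $c_k$ maximize $\one\cdot c$ over the non-empty compact set
$$\big\{c\in[a_k,b]:\ \LL(c)\ge0,\ \ J(x\vee c)\ge J(x\vee a_k)\big\}.$$
Since $c_k>e$ is not a root, $\LL^i(c_k)>0$ for some $i$. If $c_k\ll b$, we can raise the $i$-th coordinate slightly. This preserves $\LL\ge0$, by continuity in coordinate $i$ and by \eqref{eq:coop} in the others. By Lemma \ref{l:floor} it does not lower $J(x\vee c)$, which contradicts maximality. Hence $c_k$ agrees with $b$ in some coordinate.

Any limit point $c$ of $(c_k)$ therefore satisfies $c>e$ and $J(x\vee c)\ge J(x\vee e)=J(x)$. So $x\vee c$ is an optimal path from $b$ that does not converge to $e$, a contradiction.

\emph{Part 3.} Let $N$ be as in \eqref{eq:cross}. We first claim that, for $c\in N$,
\begin{equation}\label{eq:side}
\LL(c)\ll0\ \Longrightarrow\ c\gg e,\qquad\qquad \LL(c)\gg0\ \Longrightarrow\ c\ll e .
\end{equation}
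Suppose $\LL(c)\ll0$. Each coordinate of $c\wedge e$ agrees with that of $c$ or of $e$, so \eqref{eq:coop} gives $\LL(c\wedge e)\le0$. Then \eqref{eq:cross} gives $c\ge e$. If $c^i=e^i$, then \eqref{eq:coop} gives $\LL^i(c)\ge0$, which is false. The second implication is the mirror image.

By persistence, $N$ contains a steady state $a$ for a lower parameter value and a steady state $b$ for a higher one. At the given value, Part 1 and (O1) yield $\LL(b)\ll0\ll\LL(a)$, so $a\ll e\ll b$. By (O2), any optimal path $x$ that starts in $[a,b]$ remains there.

Put $c=e\vee\limsup_tx_t\in N$. In a coordinate where $c$ equals $\limsup_tx_t$, Lemma \ref{l:touch} gives $\LL^i(c)\ge0$. In any other coordinate $c^i=e^i$, and \eqref{eq:coop} gives the same inequality. Hence $c=e$ by \eqref{eq:cross}, that is, $\limsup_tx_t\le e$. Symmetrically $\liminf_tx_t\ge e$. Thus $e$ is attracting, and it is stable by Lemma \ref{l:order}.

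\emph{Part 4.} Fix an open box $B$ with rational corners. Let $\Theta_B$ be the set of $\theta$ such that $B$ contains a steady state at $\theta$, but none at any parameter value in some interval $(\theta,\theta+\epsilon_\theta)$. These intervals are pairwise disjoint, so $\Theta_B$ is countable. If a steady state at $\theta$ is not a limit of steady states from the right, then $\theta\in\Theta_B$ for some $B$. There are countably many boxes, and the same argument applies on the left. \qed

\subsection{Stability with General Payoffs}\label{sec:general}

We now replace Assumption \ref{a:super} by Assumption \ref{a:smooth}. At a root $e$ of $\LL$, define the \emph{locator matrix}
$$H(\lambda)=\lambda^{-1}\pi_{21}+\pi_{22}+\delta\pi_{11}+\delta\lambda\,\pi_{12},\qquad\lambda\in\mathbb C\setminus\{0\}.$$
The derivatives are evaluated at $(e,e)$, with $\pi_{12}=[\partial^2\pi/\partial s^i\partial s'^j]$ and $\pi_{21}=\pi_{12}^\top$. Note that $H(1)=\LL'(e)$. The linearized Euler equation is
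\begin{equation}\label{eq:lin}
(\mathcal Ey)_t:=\pi_{21}y_{t-1}+(\pi_{22}+\delta\pi_{11})y_t+\delta\pi_{12}y_{t+1}=0,
\end{equation}
and $y_t=\lambda^tv$ solves it exactly when $H(\lambda)v=0$. We have $H(1/(\delta\lambda))=H(\lambda)^\top$, so $H$ is Hermitian on the \emph{central circle} $|\lambda|=\delta^{-1/2}$. The root $e$ is \emph{hyperbolic} if $\det H\ne0$ on the unit circle. It is a \emph{saddle} if $\det H\ne0$ on the annulus $1\le|\lambda|\le1/\delta$.

The relevant perturbation is now an adjustment cost,
$$\pi^\kappa(s,s')=\pi(s,s')-\tfrac\kappa2|s'-s|^2,\qquad\kappa\in\R .$$
It leaves $\LL$ unchanged and replaces $H$ by $H^\kappa=H+\kappa\varphi I$, where $\varphi(\lambda)=(1-\lambda)(1-\delta\lambda)/\lambda$. A steady state is \emph{firm} if it is still a steady state under $\pi^\kappa$ for some $\kappa<0$. Raising $\kappa$ lowers the payoff of every non-constant path and leaves constant paths unaffected. So a steady state under $\pi^\kappa$ is a firm steady state under $\pi^{\kappa'}$ for all $\kappa'>\kappa$.

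\begin{theorem}\label{t:general}
Let Assumption \ref{a:smooth} hold, in any dimension $n$.
\begin{enumerate}
\item A hyperbolic interior steady state is stable if and only if it is firm and a saddle.
\item Suppose $\det\LL'\ne0$ at every root of $\LL$. Then, for all but countably many $\kappa$, every interior steady state under $\pi^\kappa$ is firm and hyperbolic, and hence is stable if and only if it is a saddle. If $\LL$ has finitely many roots, only finitely many $\kappa$ are excluded.
\end{enumerate}
\end{theorem}

By Sard's theorem, the hypothesis of Part 2 holds after adding $\xi\cdot s'$ to the payoff, for almost every $\xi\in\R^n$. With one state variable, Part 1 gives a criterion for all signs of $\pi_1$ and $\pi_{12}$.

\begin{corollary}\label{c:one}
Let $n=1$, let Assumption \ref{a:smooth} hold, and let $e$ be an interior steady state. Put $\Lambda=\pi_{22}+\delta\pi_{11}+(1+\delta)|\pi_{12}|$, evaluated at $(e,e)$. If $\Lambda>0$, then $e$ is not stable. If $\Lambda<0$, then $e$ is stable if and only if it is firm.
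\end{corollary}

\begin{proof}See Appendix \ref{app:cor}.\end{proof}

\paragraph{Application to Example \ref{ex:h}.} For every $\kappa>0$ the origin is a firm steady state with $\Lambda=\LL'(0)=-3$, so it is stable. At $\kappa=0$ it is a repelling steady state. The locator function is the same in both cases. No condition on $\LL$ alone can therefore tell the two apart.

\paragraph{Proof of Theorem \ref{t:general}.} The first lemma shows that firmness can take the place of concavity in the linearization of the policy.

\begin{lemma}\label{l:lin}
Let Assumption \ref{a:smooth} hold and let $e$ be an interior steady state.

(i) $H$ is negative semidefinite on the central circle.

(ii) If $e$ is firm, then $H$ is negative definite on that circle and $\Gamma(e)=\{e\}$. There is a matrix $G$, whose non-zero eigenvalues are the zeros of $\det H$ in $0<|\lambda|<\delta^{-1/2}$, such that
$$\max_{s'\in\Gamma(s)}|s'-e-G(s-e)|=o(|s-e|).$$
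The steady state is stable if $\rho(G)<1$, and it is not Lyapunov stable if $\rho(G)>1$.

(iii) If $e$ is stable and $H$ is negative definite on the central circle, then $e$ is firm.
\end{lemma}

\begin{lemma}\label{l:unit}
If $\det H(1)\ne0$, then $\det H^\kappa$ vanishes somewhere on the unit circle for only finitely many real $\kappa$.
\end{lemma}

\emph{Part 1.} By Lemma \ref{l:lin}(ii) and the symmetry $\lambda\mapsto1/(\delta\lambda)$, a firm steady state is a saddle exactly when $\rho(G)<1$. This proves sufficiency.

For necessity, let $e=0$ be stable and hyperbolic. The Laurent coefficients of $H^{-1}$ on the unit circle are absolutely summable, so $\mathcal E$ has a bounded inverse on the space of bounded two-sided sequences. Given $\epsilon>0$, take a small closed ball $U$ around $0$ and a small $\kappa>0$. On sequences in $U$, the Euler equation of $\pi^\kappa$ then differs from \eqref{eq:lin} by at most $\epsilon\sup_t|x_t|$. For small $\epsilon$, its only two-sided solution in $U$ is therefore zero. By Lemma \ref{l:closed}(ii), we may also assume that optimal paths under $\pi^\kappa$ from some neighborhood of $0$ remain in $U$.

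The origin is firm under $\pi^\kappa$. Suppose it is not Lyapunov stable under $\pi^\kappa$. Then there are optimal paths $x^{(k)}$ in $U$ with $x^{(k)}_0\to0$, and dates $t_k$ at which they are bounded away from $0$. The only optimal path from $0$ is constant, so $t_k\to\infty$ by Lemma \ref{l:closed}(i). A subsequence of the shifted paths $(x^{(k)}_{t_k+t})_t$ converges to a non-zero two-sided solution in $U$, a contradiction.

Hence the matrix $G$ associated with $\pi^\kappa$ has $\rho(G)\le1$. Hyperbolicity is preserved for small $\kappa$, so in fact $\rho(G)<1$, and $\det H^\kappa$ has no zero in the annulus. Since $\det H$ has no zero on the two boundary circles, letting $\kappa\downarrow0$ and applying the argument principle shows that it has none in the annulus. So $e$ is a saddle. In particular $H$ is non-singular on the central circle, and $e$ is firm by Lemma \ref{l:lin}(i) and (iii).

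\emph{Part 2.} The roots of $\LL$ are isolated, hence countable, and they do not depend on $\kappa$. Every interior steady state is one of them. A given root is a steady state without being firm for at most one value of $\kappa$. By Lemma \ref{l:unit}, it fails to be hyperbolic for only finitely many values. \qed

\section{Refinements and Implications of Theorem \ref{t:super}}\label{sec:ref}

Assumption \ref{a:super} holds throughout this section. The proofs are in Appendix \ref{app:ref}.

\subsection{The locator function has a branch of roots}

A root of $\LL$ need not be a steady state. The next result describes how a root acquires and loses this property as the parameter moves, and it supplies explicit sets of initial conditions that converge to the root.

\begin{proposition}\label{p:branch}
In an ordered family, let $\theta\mapsto e(\theta)\in\II$ be continuous on an open interval $\Theta$. Suppose each $e(\theta)$ is a root at which $\LL(\cdot,\theta)$ crosses from above. Let $T$ be the set of $\theta\in\Theta$ at which $e(\theta)$ is a steady state.
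\begin{enumerate}
\item $T$ is a possibly empty or degenerate interval, closed in $\Theta$.
\item $e(\theta)$ is a stable steady state if and only if $\theta$ is in the interior of $T$.
\item If $\theta_1<\theta<\theta_2$ and $\theta_1,\theta_2\in T$, then $e(\theta_1)\ll e(\theta)\ll e(\theta_2)$, and every optimal path at $\theta$ that starts in $[e(\theta_1),e(\theta_2)]$ converges to $e(\theta)$.
\end{enumerate}
\end{proposition}

Each branch thus contributes at most two exceptions to Theorem \ref{t:super}. An exception must occur whenever a branch passes from steady states to roots that are not steady states.

\subsection{The locator function is single crossing along a curve}

The following result extends Proposition 4.1 of HPR to any dimension. The sign of $\LL$ has to be checked along one curve only.

\begin{proposition}\label{p:global}
Let $\St=[\underline s,\bar s]$, and let $\gamma:[-1,1]\to\St$ be a continuous non-decreasing curve from $\underline s$ to $\bar s$ with $\gamma(\tau)\in\II$ for $|\tau|<1$. Suppose $\LL(\gamma(\tau))\gg0$ for $-1<\tau<0$ and $\LL(\gamma(\tau))\ll0$ for $0<\tau<1$. Then $\gamma(0)$ is a stable steady state, and it attracts every optimal path that starts in the interior of $\St$.
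\end{proposition}

\subsection{The payoff function is concave}

Concavity, even if not strict, eliminates the exceptional values.

\begin{proposition}\label{p:concave}
Suppose $D$ is convex and $\pi$ is concave. Then every root of $\LL$ is a steady state, and an isolated root is stable if and only if $\LL$ crosses from above there.
\end{proposition}

\section{Application: Learning Spillovers across Sectors}\label{sec:app}

\paragraph{Setup.} We consider a multi-sector version of the learning-by-doing economy in HPR. Let $s$ and $s'$ be past and current employment in $n$ sectors, with $\St=\Upsilon(s)=[\underline\ell,1]^n$ and $0<\underline\ell<1$. The payoff is
$$\pi(s,s')=\sum_kA_k\,(s'^k)^{\alpha_k}\prod_j(s^j)^{\beta_{kj}}-\sum_kw_ks'^k,$$
where $A_k,\alpha_k,w_k,\beta_{kk}>0$ and $\beta_{kj}\ge0$. The exponent $\beta_{kj}$ measures what sector $k$ learns from sector $j$. Returns to scale are unrestricted.

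\paragraph{Verification of the assumptions.} All cross-partial derivatives are non-negative, so Assumption \ref{a:super} holds. Also $\pi_1\gg0$ and $\Upsilon$ is constant, so $V$ is strictly increasing and the discount family is ordered.

\paragraph{The locator function and stability.} Let $E_{kj}=\alpha_k1_{\{k=j\}}+\beta_{kj}$, and let $Y_k(s)=A_k\prod_j(s^j)^{E_{kj}}$ be stationary output. Then
$$s^i\LL^i(s)=\sum_k\big(\alpha_i1_{\{i=k\}}+\delta\beta_{ki}\big)Y_k(s)-w_is^i .$$
At a root $e$, put $\Omega_{ik}=(\alpha_i1_{\{i=k\}}+\delta\beta_{ki})Y_k(e)/(w_ie^i)$. This is the share of sector $k$ in the marginal value of labor in sector $i$, and each row of $\Omega$ sums to one. Differentiation gives
$$\LL'(e)=\operatorname{diag}(w)\,(\Omega E-I)\operatorname{diag}(e)^{-1}.$$
By the Perron--Frobenius theorem, $\mu$ has the sign of $\rho(\Omega E)-1$. An interior steady state is therefore not stable if $\rho(\Omega E)>1$. Outside a countable set of discount factors, it is stable if $\rho(\Omega E)<1$. With one sector the latter condition is $\alpha+\beta<1$. With several, it restricts a share-weighted average of the sectoral elasticities.

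\section{Remarks}\label{sec:remarks}

\paragraph{Relationship with the existing literature.} HPR is the closest work.\footnote{The abstract of their June 2026 revision announces the same general results as the arXiv version.} In continuous time, \citet{TZ14,TZ17} use a similar function to study the location and stability of steady states, and obtain necessary conditions in the multi-state case. Monotonicity of optimal policies in multidimensional supermodular problems, including the dependence on the discount factor, is studied by \citet{Amir}; see also \citet{Topkis}.

The idea of inferring stability from comparative statics is central to HPR. It appears in \citet{Ech} and \citet{Kwong} for given monotone dynamics, and we use it in Part 3 of Theorem \ref{t:super}. The necessity of crossing from above has a different source, Lemma \ref{l:floor}, which is a discrete form of the classical calibration argument in the calculus of variations. The construction of the states $c_k$ is in the spirit of \citet{DH}. Lemma \ref{l:touch} and its uses adapt the sliding method of \citet{BN}, and Part 4 adapts the argument behind W.~H.~Young's theorem on one-sided limits. Example \ref{ex:h} is of the type found at the heteroclinic bifurcations studied by \citet{MW} with one state variable.

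For concave payoffs, the saddle-point criterion and the pairing of characteristic roots are classical \citep{LL,SLP}. Without concavity, \citet{GK} and \citet{ZG} give sufficient conditions for convergence based on dissipativity. Theorem \ref{t:general} identifies what must be added to the saddle-point property to obtain an equivalence, and shows that the addition rarely binds.

\paragraph{On the conjecture for substitutes.} In their Section 6, HPR conjecture that $\LL'<0$ still implies stability when $\pi_1<0$ and $\pi_{12}<0$. This fails even for generic steady states and strictly concave payoffs, because of the oscillations studied by \citet{BeN}. Take $\St=\Upsilon(s)=[-1,1]$ and, up to a constant, the strictly concave payoff
$$\pi(s,s')=s'-4s-s^2-ss'-\tfrac7{24}s'^2 .$$
Then $\pi_1<0$, $\pi_{12}=-1$, and $\LL(s)=1-4\delta-(\frac{19}{12}+3\delta)s$. By concavity, the root is a steady state for all $\delta$ near $1/4$, so it is generic. At $\delta=1/4$ the root is $0$ and $\LL'=-7/3$. The Euler equation is
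$$12x_{t-1}+13x_t+3x_{t+1}=0,$$
with characteristic roots $-4/3$ and $-3$. An optimal path that converges to $0$ must then be zero from some date on. Applying the equation backwards shows that it is identically zero. So the origin is not attracting. Corollary \ref{c:one} gives the right answer, since $\Lambda=1/6$.

\paragraph{On isolated roots and hyperbolicity.} Isolation cannot be removed from Part 2 of Theorem \ref{t:super}. Take $\St=\Upsilon(s)=[-1,1]$, a continuous function $w$ that is positive except at $w(0)=0$, and
$$\pi(s,s')=\int_0^sw(u)\left(s'-\tfrac u2\right)du-\int_0^{s'}\!\!\int_0^{2v}w(u)\,du\,dv .$$
This payoff is supermodular, and $\pi\le0$ with equality exactly when $s'=s/2$. So the origin is globally stable. But $\LL(s)=\frac12\delta s\,w(s)-\int_s^{2s}w$. Let $w$ be $u^2$ plus spikes of height $s_k$ and width $s_k^2$ at the points $s_k=4^{-k}$. Then $\LL(s_k)>0$ for large $k$, so $\LL$ does not cross from above.

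Similarly, Theorem \ref{t:general} cannot cover non-hyperbolic steady states using $H$ alone. Any smooth map $h:\St\to\St$ is the optimal policy for the payoff $-|s'-h(s)|^2$, and the stability of a non-hyperbolic fixed point depends on higher-order terms.

\paragraph{State space.} HPR note that cycles might arise with several state variables. They do, even under Assumption \ref{a:super}. With $h$ as in Example \ref{ex:h}, $\St=\Upsilon(s)=[-1,1]^2$ and $s=(p,q)$, the supermodular payoff $-(p'-h(q))^2-(q'-h(p))^2$ has the attracting optimal cycle $(s^*,-s^*)\leftrightarrow(-s^*,s^*)$. Our results do not presuppose that optimal paths converge. We have assumed throughout that $\St$ is compact.

\section{Conclusion}\label{sec:concl}

With supermodular payoffs, the locator function determines the stability of a steady state at an isolated root in any dimension. With arbitrary smooth payoffs and regular roots, the locator matrix does the same. In both cases the exceptional parameter values form a countable set, which cannot always be empty. These results take a steady state as given. Propositions \ref{p:branch}--\ref{p:concave} give conditions under which a root is one, but we do not have a general test in terms of primitives.

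\begin{thebibliography}{99}
\bibitem[Amir(1996)]{Amir} Amir, R. (1996). Sensitivity analysis of multisector optimal economic dynamics. \emph{Journal of Mathematical Economics}, 25:123--141.
\bibitem[Benhabib and Nishimura(1985)]{BeN} Benhabib, J. and Nishimura, K. (1985). Competitive equilibrium cycles. \emph{Journal of Economic Theory}, 35:284--306.
\bibitem[Berestycki and Nirenberg(1991)]{BN} Berestycki, H. and Nirenberg, L. (1991). On the method of moving planes and the sliding method. \emph{Boletim da Sociedade Brasileira de Matemática}, 22:1--37.
\bibitem[Boldrin and Montrucchio(1986)]{BM} Boldrin, M. and Montrucchio, L. (1986). On the indeterminacy of capital accumulation paths. \emph{Journal of Economic Theory}, 40:26--39.
\bibitem[Dancer and Hess(1991)]{DH} Dancer, E.~N. and Hess, P. (1991). Stability of fixed points for order-preserving discrete-time dynamical systems. \emph{Journal für die reine und angewandte Mathematik}, 419:125--139.
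\bibitem[Echenique(2004)]{Ech} Echenique, F. (2004). A weak correspondence principle for models with complementarities. \emph{Journal of Mathematical Economics}, 40:145--152.
\bibitem[Grüne and Krügel(2021)]{GK} Grüne, L. and Krügel, L. (2021). Local turnpike analysis using local dissipativity for discrete time discounted optimal control. arXiv:2101.11295.
\bibitem[Huang et~al.(2025)]{HPR} Huang, Z., Pouzo, D., and Rodríguez-Clare, A. (2025). Characterizing optimality in dynamic settings: A monotonicity-based approach. arXiv:2509.05354.
\bibitem[Kwong(2014)]{Kwong} Kwong, K.-S. (2014). A correspondence principle for cooperative differential equations. \emph{Journal of Economic Theory}, pages 878--887.
\bibitem[Levhari and Liviatan(1972)]{LL} Levhari, D. and Liviatan, N. (1972). On stability in the saddle-point sense. \emph{Journal of Economic Theory}, 4:88--93.
\bibitem[Moghayer and Wagener(2009)]{MW} Moghayer, S. and Wagener, F. (2009). Genesis of indifference thresholds and infinitely many indifference points in discrete time infinite horizon optimisation problems. CeNDEF Working Paper 09-14.
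\bibitem[Stokey et~al.(1989)]{SLP} Stokey, N., Lucas, R., and Prescott, E. (1989). \emph{Recursive Methods in Economic Dynamics}. Harvard University Press.
\bibitem[Topkis(1998)]{Topkis} Topkis, D. (1998). \emph{Supermodularity and Complementarity}. Princeton University Press.
\bibitem[Tsur and Zemel(2014)]{TZ14} Tsur, Y. and Zemel, A. (2014). Steady-state properties in a class of dynamic models. \emph{Journal of Economic Dynamics and Control}, 39:165--177.
\bibitem[Tsur and Zemel(2017)]{TZ17} Tsur, Y. and Zemel, A. (2017). Steady state properties of multi-state economic models. \emph{Canadian Journal of Economics}, 50:506--521.
\bibitem[Zanon and Gros(2021)]{ZG} Zanon, M. and Gros, S. (2021). A new dissipativity condition for asymptotic stability of discounted economic MPC. arXiv:2106.09377.
\end{thebibliography}

\appendix
\section{Appendix: Proofs}

Under Assumption \ref{a:super}, if $x$ and $y$ are feasible then so are $x\vee y$ and $x\wedge y$, and
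\begin{equation}\label{eq:J}
J(x\vee y)+J(x\wedge y)\ge J(x)+J(y).
\end{equation}

\subsection{Appendix for the Lemmas in Section \ref{sec:results}}\label{app:lemmas}

\begin{proof}[Proof of Lemma \ref{l:closed}]
(i) By the contraction property of the Bellman operator, $V$ is continuous and depends continuously, in the supremum norm, on $(\pi,\delta)$. A path is optimal exactly when it is feasible and $V(x_t)=\pi(x_t,x_{t+1})+\delta V(x_{t+1})$ for all $t$. These conditions pass to limits, and subsequences exist by compactness. For the last claim, apply this to the shifts of the path.

(ii) We may take $U$ open. Choose a closed ball $U'$ around $e$ from which all optimal paths of the given problem remain in $U$ and converge to $e$. We claim that, in sufficiently close problems, every optimal path from $U'$ is back in $U'$ at some date $t\ge1$ and lies in $U$ until then. Otherwise, by (i), a sequence of counterexamples converges to an optimal path of the given problem starting in $U'$. That path is in the interior of $U'$ at some date $t\ge1$ and in $U$ until then. The same is then true of the approximating paths, a contradiction. Applying the claim repeatedly proves (ii).
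\end{proof}

\begin{proof}[Proof of Lemma \ref{l:order}]
If $x$ and $y$ are optimal and $x_0\le y_0$, then \eqref{eq:J} shows that $x\wedge y$ and $x\vee y$ are optimal. So $\Gamma(s)$ is a compact sublattice, and its greatest and least elements are non-decreasing in $s$.

Let $e\in\II$ be attracting, and take $a\ll e\ll b$ close to $e$. Every optimal path from $[a,b]$ satisfies $\underline g^t(a)\le x_t\le\bar g^t(b)$, so these paths converge to $e$ uniformly. The path $\bar g^t(e)$ is non-decreasing and converges to $e$, so $\bar g(e)=e$. Likewise $\underline g(e)=e$. By Lemma \ref{l:closed}(i), paths that start close to $e$ then stay close over any fixed horizon. Together with uniform convergence, this is Lyapunov stability.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:family}]
Property (O1) is immediate in both cases. For (O2), let $x$ and $y$ be as in its statement, and let $J'$ be the objective at $\theta'$. By \eqref{eq:J} and the optimality of $y$,
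\begin{equation}\label{eq:O2}
J'(x)-J'(x\wedge y)\le J'(x\vee y)-J'(y)\le0 .
\end{equation}
In the subsidy family, the optimality of $x$ at $\theta$ shows that the left side is at least $(\theta'-\theta)\sum_{t\ge1}\delta^{t-1}\one\cdot(x_t-x_t\wedge y_t)$. Hence $x\le y$.

In the discount family, with $\delta<\delta'$, put $v_t=\pi(x_t,x_{t+1})-\pi(x_t\wedge y_t,x_{t+1}\wedge y_{t+1})$ and $R_t=\sum_{j\ge0}\delta^jv_{t+j}$. Evaluating $V$ at $\delta$, we have $R_t\ge V(x_t)-V(x_t\wedge y_t)\ge0$, and the last inequality is strict unless $x_t\le y_t$. Since $v_t=R_t-\delta R_{t+1}$, the left side of \eqref{eq:O2} equals
$$R_0+(\delta'-\delta)\sum_{t\ge1}(\delta')^{t-1}R_t .$$
So every $R_t$ vanishes, and $x\le y$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:floor}]
Take points $a=c_0\le\dots\le c_K=b$ on the curve, corresponding to a fine partition of $[0,1]$. Fix $k\ge1$, and put $z=x\vee c_{k-1}$ and $y=z\wedge c_k$. The path $y$ takes values in $[c_{k-1},c_k]$ and starts at $c_k$. Moreover $z\vee c_k=x\vee c_k$ and $c_k-y=x\vee c_k-x\vee c_{k-1}$. Using \eqref{eq:J} and then expanding $\pi$ to first order at $(c_k,c_k)$,
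\begin{align*}
J(x\vee c_k)-J(x\vee c_{k-1})&\ge J(c_k)-J(y)\\
&=\sum_{t\ge1}\delta^{t-1}\LL(c_k)\cdot(c_k-y_t)+o\big(\one\cdot(c_k-c_{k-1})\big)\\
&\ge m\sum_{t\ge1}\delta^{t-1}\one\cdot(x_t\vee c_k-x_t\vee c_{k-1})+o\big(\one\cdot(c_k-c_{k-1})\big).
\end{align*}
The remainder is uniform in $k$, because $\pi$ is continuously differentiable near the compact set of points $(\gamma(\tau),\gamma(\tau))$. Sum over $k$. Since $\sum_k\one\cdot(c_k-c_{k-1})=\one\cdot(b-a)$, the total remainder vanishes as the partition is refined.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:touch}]
Choose dates $t_k\to\infty$ such that $(x_{t_k-1},x_{t_k},x_{t_k+1})\to(p,q,r)$ with $q^i=c^i$. Then $p,q,r\le c$. By Lemma \ref{l:closed}(i), $(p,q,r)$ is the beginning of an optimal path. For small $\epsilon>0$, put $c'=c-\epsilon u_i$ and $q'=q-\epsilon u_i$.

The pairs $(p,q)$ and $(c,c')$ have meet $(p,q')$ and join $(c,c)$. The pairs $(q,r)$ and $(c',c)$ have meet $(q',r)$ and join $(c,c)$. So replacing $q$ by $q'$ is feasible. Optimality and supermodularity give
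\begin{align*}
0&\ge\pi(p,q')-\pi(p,q)+\delta\big[\pi(q',r)-\pi(q,r)\big]\\
&\ge\pi(c,c')-\pi(c,c)+\delta\big[\pi(c',c)-\pi(c,c)\big]=-\epsilon\LL^i(c)+o(\epsilon).\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:lin}]
Translate so that $e=0$, and subtract $\pi(0,0)+\pi_1(0,0)\cdot(s-\delta s')$ from the payoff. This changes $J$ by a function of $x_0$ only. Since $\LL(0)=0$, the new payoff and its gradient vanish at the origin.

Put $\|x\|^2=\sum_{t\ge1}\delta^{t-1}|x_t|^2$. When $x_0=0$, the triangle inequality gives
\begin{equation}\label{eq:hardy}
(1-\sqrt\delta)^2\|x\|^2\le\sum_{t\ge0}\delta^t|x_{t+1}-x_t|^2\le4\|x\|^2 .
\end{equation}
Let $Q$ be the objective obtained by replacing $\pi$ with its quadratic Taylor polynomial. If $y_0=0$ and $\|y\|<\infty$, then $2Q(y)=\sum_{t\ge1}\delta^{t-1}y_t\cdot(\mathcal Ey)_t$. For $\eta>0$ we have the equivalence
\begin{equation}\label{eq:toep}
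Q(y)\le-\eta\|y\|^2\text{ for all such }y\quad\Longleftrightarrow\quad H\le-2\eta I\text{ on the central circle.}
\end{equation}
The implication from right to left is Parseval's identity for the sequence $\delta^{(t-1)/2}y_t$. For the other, apply the inequality to the real and imaginary parts of $y_t=\lambda^tv1_{\{1\le t\le T\}}$, add, divide by $T$ and let $T\to\infty$.

\emph{Part (ii), the linear problem.} By firmness and \eqref{eq:hardy}, there is an $\eta>0$ with
\begin{equation}\label{eq:firm}
J(x)\le-\eta\|x\|^2\quad\text{for every feasible path with }x_0=0 .
\end{equation}
In particular $\Gamma(0)=\{0\}$. Apply \eqref{eq:firm} to small multiples of finitely supported sequences. By density, this yields the left side of \eqref{eq:toep}, so $H$ is negative definite on the central circle.

Given $y_0$, the functional $Q$ is then strongly concave in $(y_t)_{t\ge1}$. It has exactly one critical point, so \eqref{eq:lin}, imposed for $t\ge1$, has exactly one solution with $\|y\|<\infty$. Write $y_1=Gy_0$ for this solution. By uniqueness $y_t=G^ty_0$, and so $\rho(G)<\delta^{-1/2}$. For $0<|\lambda|<\delta^{-1/2}$ the sequence $\lambda^tv$ has finite norm. Hence $H(\lambda)v=0$ if and only if $Gv=\lambda v$.

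\emph{Part (ii), the nonlinear problem.} Let $x$ be optimal from a state $s$ near $0$. By Lemma \ref{l:closed}(i), $x_1$ is near $0$. So $(s,0,0,\dots)$ and $(0,x_1,x_2,\dots)$ are feasible. Using \eqref{eq:firm} for the latter path, for some constant $C$,
$$-C|s|^2\le\pi(s,0)\le J(x)\le\pi(s,x_1)-\pi(0,x_1)-\eta\|x\|^2\le C|s|\big(|s|+\|x\|\big)-\eta\|x\|^2 .$$
Thus $\|x\|\le C'|s|$ for a constant $C'$.

Now let $x^{(k)}$ be optimal from $s_k\to0$, with $s_k\ne0$. Along a subsequence, $x^{(k)}/|s_k|$ converges at every date to some $y$ with $\|y\|\le C'$. At each fixed date, $x^{(k)}$ satisfies the Euler equation for large $k$. Dividing that equation by $|s_k|$ shows that $y$ solves \eqref{eq:lin}. Hence $y_1=Gy_0$, which proves the expansion of $\Gamma$.

If $\rho(G)<1$, choose a norm in which $G$ is a contraction. Near $0$, every optimal step then shrinks this norm by a fixed factor, so $0$ is stable. If $\rho(G)>1$, choose $r\in(1,\rho(G))$ that is not the modulus of an eigenvalue. Write $s=s_++s_-$ along the invariant subspaces for eigenvalues of modulus above and below $r$. In suitable norms, $|Gs_+|\ge r_+|s_+|$ and $|Gs_-|\le r_-|s_-|$ with $r_-<r<r_+$. In a fixed neighborhood of $0$, every optimal step therefore preserves the cone $|s_-|\le|s_+|$ and, within it, multiplies $|s_+|$ by at least $r$. Paths that start at non-zero points of the cone leave that neighborhood.

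\emph{Part (i).} The steady state is firm under $\pi^\kappa$ for each $\kappa>0$. Apply (ii) and let $\kappa\downarrow0$.

\emph{Part (iii).} By \eqref{eq:toep} and Taylor's theorem, there are $\eta>0$ and a neighborhood $U$ of $0$ such that $J(x)\le-\eta\|x\|^2$ for all paths in $U$ with $x_0=0$. By \eqref{eq:hardy}, such paths have non-positive payoff under $\pi^\kappa$ when $\kappa<0$ is close to zero. By Lemma \ref{l:closed}(ii), an optimal path from $0$ under $\pi^\kappa$ remains in $U$ for such $\kappa$. The constant path has payoff zero, so it is optimal.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:unit}]
The function $p(\lambda,\kappa)=\det(\lambda H^\kappa(\lambda))$ is a polynomial. For fixed $\lambda$ on the unit circle it is not identically zero in $\kappa$. Indeed, $p(1,\kappa)=\det H(1)$, and for $\lambda\ne1$ the leading coefficient is $(\lambda\varphi(\lambda))^n\ne0$.

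Suppose the lemma fails. Then some irreducible factor $q$ of $p$ over $\mathbb C$ vanishes at infinitely many points $(\lambda_j,\kappa_j)$ with $|\lambda_j|=1$ and distinct real $\kappa_j$. By the previous paragraph, $q$ has positive degree in $\kappa$. On the central circle, $H$ is Hermitian and $\varphi$ is real and negative, so all zeros of $p(\lambda,\cdot)$ are real.

The irreducible curve $Z=\{q=0,\ \lambda\ne0\}$ therefore contains infinitely many fixed points of each of the maps
$$(\lambda,\kappa)\mapsto(1/\bar\lambda,\bar\kappa),\qquad(\lambda,\kappa)\mapsto(1/(\delta\bar\lambda),\bar\kappa).$$
Each map sends $Z$ to an irreducible algebraic curve, and two such curves with infinitely many common points coincide. So $Z$ is invariant under both maps, and hence under their composition $(\lambda,\kappa)\mapsto(\lambda/\delta,\kappa)$. For each $j$, the polynomial $q(\cdot,\kappa_j)$ then has the infinitely many zeros $\lambda_j/\delta^m$ and vanishes identically. This forces $q\equiv0$, a contradiction.
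\end{proof}

\subsection{Appendix for the Corollaries in Section \ref{sec:results}}\label{app:cor}

\begin{proof}[Proof of Corollary \ref{c:jac}]
By \eqref{eq:coop}, $A=\LL'(e)$ has non-negative off-diagonal entries. The Perron--Frobenius theorem gives a vector $v>0$ with $Av=\mu v$. It also shows that $-A^{-1}$ is non-negative if $\mu<0$.

If $\mu<0$, take $w\ge0$ with $w^\top A=-\one^\top$. Then $w\cdot\LL(s)=-\one\cdot(s-e)+o(|s-e|)$, which implies \eqref{eq:cross} on a small box.

If $\mu>0$, then $\LL(e+\tau v)\ge0$ for small $\tau\ge0$. This follows from differentiability in the coordinates where $v^i>0$, and from \eqref{eq:coop} in the others. Put $b=e+\tau v$ with $\tau>0$ small, and $x_t=\bar g^t(b)\ge e$. Lemma \ref{l:floor} gives $J(x\vee b)\ge J(x)$. So $x\vee b$ is an optimal path from $b$ that does not converge to $e$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:one}]
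Write $H(\lambda)=m+b(\lambda^{-1}+\delta\lambda)$, so that $\Lambda=m+(1+\delta)|b|$. On the annulus, $|\lambda^{-1}+\delta\lambda|\le1+\delta$. So if $\Lambda<0$, then $e$ is a saddle, and Theorem \ref{t:general} applies.

Suppose $\Lambda>0$. Lemma \ref{l:lin}(i) gives $m+2\sqrt\delta|b|\le0$, so $b\ne0$. Let $\sigma$ be the sign of $b$. On the unit circle, $H$ is real only at $\pm1$, and $H(\sigma)=\Lambda>0>H(-\sigma)$. So $e$ is hyperbolic. Since $H(\sigma\delta^{-1/2})\le0$, the function $H$ has a real zero in the annulus. Thus $e$ is not a saddle, and by Theorem \ref{t:general} it is not stable.
\end{proof}

\subsection{Appendix for Section \ref{sec:ref}}\label{app:ref}

\begin{lemma}\label{l:slide}
Let $\gamma:[\tau_1,\tau_2]\to\II$ be continuous and non-decreasing, and let $\tau_1<\tau_0<\tau_2$. Suppose $\LL(\gamma(\tau))\gg0$ for $\tau<\tau_0$ and $\LL(\gamma(\tau))\ll0$ for $\tau>\tau_0$. Then every optimal path that remains in $[\gamma(\tau_1),\gamma(\tau_2)]$ converges to $\gamma(\tau_0)$.
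\end{lemma}

\begin{proof}
Let $\tau$ be the least element of $[\tau_0,\tau_2]$ with $\limsup_tx_t\le\gamma(\tau)$. If $\tau>\tau_0$, equality holds in some coordinate, and Lemma \ref{l:touch} contradicts $\LL(\gamma(\tau))\ll0$. The bound on $\liminf_tx_t$ is symmetric.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:branch}]
By (O1), $\LL(e(\theta'),\theta)\ll0$ for $\theta'>\theta$ and $\LL(e(\theta'),\theta)\gg0$ for $\theta'<\theta$. By \eqref{eq:side}, whose proof uses only \eqref{eq:coop} and \eqref{eq:cross}, we have $e(\theta')\gg e(\theta)$ for $\theta'$ slightly above $\theta$. Since $e(\cdot)$ is continuous, each of its coordinates is strictly increasing. Lemma \ref{l:slide} now shows that, for $\theta_1<\theta<\theta_2$ in $\Theta$, any optimal path at $\theta$ that remains in $B=[e(\theta_1),e(\theta_2)]$ converges to $e(\theta)$.

If $\theta_1,\theta_2\in T$, then (O2) keeps all optimal paths from $B$ in $B$. So $e(\theta)$ is an attracting steady state. This proves Part 3, the convexity of $T$, and stability in the interior of $T$. The set $T$ is closed in $\Theta$ by Lemma \ref{l:closed}(i).

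Conversely, let $e(\theta)$ be stable, and fix any $\theta_1<\theta<\theta_2$ in $\Theta$. By Lemma \ref{l:closed}(ii), for $\theta'$ near $\theta$ an optimal path at $\theta'$ from $e(\theta)$ remains in $B$. It converges to $e(\theta')$, so $\theta'\in T$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:global}]
Let $x$ be optimal, with $x_0$ in the interior of $\St$. Choose $\tau_1\in(-1,0)$ with $\gamma(\tau_1)\le x_0$. On $[-1,\tau_1]$, the function $F(\tau)=J(x\vee\gamma(\tau))$ is continuous, and it is non-decreasing by Lemma \ref{l:floor}. Optimality gives $F\le J(x)=F(-1)$, so $F$ is constant.

For $\tau>-1$, Lemma \ref{l:floor} applies on $[\tau,\tau_1]$ with some $m>0$. Hence $x\vee\gamma(\tau)=x\vee\gamma(\tau_1)$. Letting $\tau\downarrow-1$ gives $x\ge\gamma(\tau_1)$. Symmetrically, $x\le\gamma(\tau_2)$ for some $\tau_2\in(0,1)$. The result follows from Lemmas \ref{l:slide}, \ref{l:closed} and \ref{l:order}.
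\end{proof}

\begin{proof}[Proof of Proposition \ref{p:concave}]
For $e\in\II$ and a feasible path $x$ from $e$, concavity gives
$$J(x)\le J(e)+\sum_{t\ge1}\delta^{t-1}\LL(e)\cdot(x_t-e).$$
So roots are steady states, at every parameter value of the subsidy family. By Theorem \ref{t:super}, it remains to show that a root $e$ at which $\LL$ crosses from above is persistent in that family.

Fix $b\gg e$ in the box $N$. For $\theta>0$, let $c_\theta$ maximize $\one\cdot c$ over $\{c\in[e,b]:\LL(c)+\theta\one\ge0\}$. By \eqref{eq:cross}, $c_\theta\to e$ as $\theta\downarrow0$, so eventually $c_\theta\ll b$. If some coordinate of $\LL(c_\theta)+\theta\one$ were positive, \eqref{eq:coop} would allow us to raise that coordinate of $c_\theta$. Hence $c_\theta$ is a root, and thus a steady state, at $\theta$. The case $\theta<0$ is symmetric.
\end{proof}

\end{document}
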